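\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hd}{hd}

\title[Geometric decompositions in all dimensions]{Convex projective manifolds and geometric decompositions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

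\begin{document}

\begin{abstract}
We prove that, in every dimension, the pieces of a non-trivial geometric decomposition of a closed, indecomposable, convex projective manifold are real hyperbolic. For the trivial decomposition, the only other geometries are the symmetric domains of higher rank. This extends theorems of Benoist and of Riolo, Seppi and Slavich from dimensions three and four, and settles a question of the latter authors. The cutting hypersurface is not assumed to be incompressible. We also describe the incompressible decompositions of decomposable manifolds, and show that there the assumption is necessary: the five-torus splits into two pieces with geometry $\HH^2\times\HH^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which Thurston geometries occur in the decompositions of closed convex projective manifolds, with no restriction on the dimension.

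By a \emph{convex projective manifold} we mean a quotient $M=\Omega/\Gamma$, where $\Omega\subset\R\PP^n$ is a properly convex domain and $\Gamma$ is a discrete, torsion-free group of projective automorphisms of $\Omega$. When $M$ is closed, $\Gamma$ is said to \emph{divide} $\Omega$. We call $\Omega$ and $M$ \emph{indecomposable} if $\Omega$ is not the projective join of two smaller domains. Manifolds are smooth and need not be orientable, and $n\geq2$.

A manifold is \emph{geometric}, with geometry $X$, if it is diffeomorphic to $X/\Lambda$, where $X$ is a simply connected homogeneous Riemannian manifold and $\Lambda<\Isom(X)$ is a lattice acting freely. A \emph{geometric decomposition} of a closed connected manifold $M$ is a closed, two-sided, possibly disconnected hypersurface $F\subset M$ whose complementary components, the \emph{pieces}, are geometric. It is \emph{trivial} if $F=\emptyset$, and \emph{incompressible} if all the components of $F$ are $\pi_1$-injective.

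\subsection{Indecomposable manifolds}

Let $M$ be a closed, indecomposable, convex projective $n$-manifold. Benoist \cite{B4} showed that for $n=3$ the JSJ pieces of $M$ are hyperbolic. Riolo, Seppi and Slavich \cite[Theorem 1.1]{RSS} reached the same conclusion for all geometric decompositions when $n=4$, using the classification of the four-dimensional geometries. They asked whether it persists for $n>4$ \cite[Section 1.7, Question 1]{RSS}. Our main result gives the complete answer:

\begin{thm}\label{thm:main}
Let $M=\Omega/\Gamma$ be a closed, indecomposable, convex projective manifold of any dimension, with a geometric decomposition. Then one of the following holds:
\begin{enumerate}
\item all the pieces are real hyperbolic;
\item the decomposition is trivial, the geometry is the symmetric space of $\SL_m(\R)$, $\SL_m(\C)$, $\SL_m(\HH)$ with $m\geq3$, or of $E_6^{-26}$, and $\Omega$ is its projective model.
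\end{enumerate}
\end{thm}

Each of the spaces in (2) has compact quotients \cite{Bor}, so we obtain:

\begin{cor}
For non-trivial decompositions, the question of Riolo, Seppi and Slavich has a positive answer in every dimension. If trivial decompositions are allowed, the answer is positive in dimension $n$ if and only if $n$ is none of the numbers
$$26,\qquad \tfrac{m(m+1)}2-1,\qquad m^2-1,\qquad 2m^2-m-1\qquad(m\geq3).$$
\end{cor}

\subsection{Decomposable manifolds}

A geometric decomposition can be multiplied by any closed geometric manifold. The next result says that, for incompressible decompositions, such products are essentially all that decomposable domains add.

\begin{thm}\label{thm:dec}
Let $M=\Omega/\Gamma$ be a closed convex projective manifold with an incompressible geometric decomposition, where $\Omega$ is a join of $d+1$ indecomposable domains. There is a closed locally symmetric manifold $L$ of non-compact type, possibly a point, with the following properties.
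\begin{enumerate}
\item If the decomposition is trivial, a finite cover of $M$ is homotopy equivalent to $L\times T^d$.
\item Otherwise, a finite cover of $M$ is homotopy equivalent to $M_0\times L\times T^d$, where $M_0$ is a closed, indecomposable, convex projective manifold of dimension $m\geq2$. Each piece has a finite cover homotopy equivalent to $N_0\times L\times T^d$, for some cusped real hyperbolic $m$-manifold $N_0$ of finite volume.
\end{enumerate}
\end{thm}

Thus, up to finite covers and homotopy equivalence, the locally symmetric manifolds characterised in \cite[Theorem 1.2]{RSS} exhaust the closed convex projective manifolds that are geometric.

Every geometric decomposition of a closed aspherical $4$-manifold is incompressible, by work of Hillman \cite{H}; see \cite[Theorem 5.3]{RSS}. This fails in all higher dimensions:

\begin{thm}\label{thm:torus}
For every $n\geq5$, the torus $T^n$ has a geometric decomposition into two pieces with geometry $\HH^2\times\HH^3\times\mathbb E^{n-5}$.
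\end{thm}

Tori are convex projective, so incompressibility cannot be dropped from Theorem \ref{thm:dec}. In Theorem \ref{thm:main} it is part of the conclusion, and cannot be deduced from asphericity alone.

\subsection{The proof of Theorem \ref{thm:main}}

In place of a list of geometries, we use that every geometric manifold maps properly onto a locally symmetric orbifold. The rational rank $q$ of this orbifold governs the topology of the ends.

The first part of the proof shows that $q=1$ for all the pieces of a non-trivial decomposition. The delicate case is $q=2$, which is the one that occurs in Theorem \ref{thm:torus}. We show that $M$ then consists of two pieces, and that $\Gamma$ is a common quotient of two lattices of real rank one and small dimension. The Tits building of one piece gives an open cover of $M$ that forces the fundamental class to vanish.

When $q=1$, the groups of the pieces embed in $\Gamma$. As $\Gamma$ contains no non-trivial unipotent element, the cusps must come from a real hyperbolic factor. It remains to remove the rest of the geometry. The solvable part is handled by the centraliser theorem of Islam and Zimmer \cite{IZ}, in the same way as in \cite{IZ,RSS}. To the semisimple part we attach a Lie algebra, which is the same for adjacent pieces and hence is normalised by $\Gamma$. It vanishes by Benoist's density theorem. This last step is modelled on the treatment of $\HH^2\times\HH^2$ in \cite[Proposition 5.4]{RSS}, where a linear subspace is carried from piece to piece.

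\subsection{The proofs of Theorems \ref{thm:dec} and \ref{thm:torus}}

If $\Omega$ is decomposable, the Lie algebra above may be non-zero, and it then produces a virtual splitting of $\Gamma$. For Theorem \ref{thm:torus}, we multiply an open book of $T^3$ by $T^2$, replace $T^2\times[0,1]$ with a hyperbolic imitation in the sense of Kawauchi \cite{Ka2}, and twist the gluing to kill the extra fundamental group.

\subsection{Related work and questions}

Tamburelli \cite{Tam} has recently proved that closed, indecomposable, convex projective manifolds have positive simplicial volume. Together with a theorem of How \cite{How} and with \cite{RSS}, this gives another route, up to homeomorphism, to the case of Theorem \ref{thm:main} where the decomposition is trivial. We do not use Tamburelli's theorem. For non-trivial decompositions we know of no earlier result in dimension above four. In dimension three, Islam and Zimmer \cite{IZ} extended Benoist's theorem to convex cocompact representations.

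Theorem \ref{thm:main} is a structure theorem, and we do not construct new examples for it. Non-trivial decompositions are known to exist for $n\leq8$; see \cite{CLM} and \cite[Section 1.1]{RSS}. We leave two questions open:
\begin{enumerate}
\item Do they exist in every dimension? (Compare the question of Blayac and Viaggi \cite{BV} on abelian peripheral subgroups.)
\item Does the theorem of Islam and Zimmer on convex cocompact representations extend to geometric decompositions of closed aspherical manifolds of any dimension?
\end{enumerate}

\subsection*{Structure of the paper}
Sections \ref{sec:geom} and \ref{sec:prel} collect what we need on geometric and on convex projective manifolds. Section \ref{sec:incomp} deals with incompressibility. Theorems \ref{thm:main}, \ref{thm:dec} and \ref{thm:torus} are proved in Sections \ref{sec:pieces}, \ref{sec:dec} and \ref{sec:torus}, respectively.

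\section{Geometric manifolds and their ends}\label{sec:geom}

In this section we describe the boundary of an arbitrary piece. The material is classical.

\subsection{Lattices}

The letter $Y$ denotes a symmetric space of non-compact type, possibly a point. It carries the Killing metric, so that $\Isom(Y)$ is the automorphism group of its Lie algebra. We use two standard facts on a lattice $\Delta<\Isom(Y)$.
\begin{itemize}
\item By \emph{Borel density} \cite[Chapter V]{Rag}, $\Delta$ normalises no non-trivial virtually solvable subgroup of $\Isom(Y)$. In particular, its centraliser is trivial.
\item By the \emph{normal subgroup theorem} \cite{M}, if $\Delta<\Isom(Y)^\circ$ is irreducible and $Y$ has rank at least two, every non-trivial normal subgroup of $\Delta$ has finite index.
\end{itemize}

Let $G$ be a Lie group with finitely many components. Let $A$ be the connected normal subgroup generated by the radical and by the compact simple factors of a Levi subgroup. The Lie algebra of $G/A$ is semisimple without compact factors. Call $Y$ its symmetric space, and $p\colon G\to\Isom(Y)$ the adjoint action. The image of $p$ contains $\Isom(Y)^\circ$.

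\begin{lemma}\label{lem:lattice}
If $\Lambda<G$ is a lattice, then $\ol\Lambda=p(\Lambda)$ is a lattice in $\Isom(Y)$, and $R=\Lambda\cap\ker p$ is virtually solvable and cocompact in $\ker p$.
\end{lemma}

\begin{proof}
By theorems of Auslander and Wang, $\Lambda\cap A$, $R$ and $\ol\Lambda$ are lattices in $A$, $\ker p$ and $\Isom(Y)$; see \cite[Chapter VIII]{Rag} and \cite[Section 3]{How}. The quotient of $A$ by its radical is compact, and the closure of the image of $\Lambda\cap A$ in it has solvable identity component \cite[Theorem 8.24]{Rag}. So $\Lambda\cap A$ is virtually a lattice in a closed, connected, solvable, cocompact subgroup of $A$. Such a lattice is uniform \cite[Theorem 3.1]{Rag}. We conclude because $\ker p/A$ is discrete and virtually abelian.
\end{proof}

Let now $N=X/\Lambda$ be geometric, and take $G=\Isom(X)$. We keep the notation $Y$, $R$, $\ol\Lambda$ throughout the paper. The stabiliser $G_x$ of a point $x\in X$ lies in a maximal compact subgroup $G_c$, and $X$ is homotopy equivalent to the closed manifold $G_c/G_x$. In particular, $H_*(X)$ is finitely generated. The compact group $p(G_x)$ fixes some $y\in Y$, and $gx\mapsto p(g)y$ is an equivariant fibre bundle $X\to Y$. By Lemma \ref{lem:lattice}, $R$ acts cocompactly on the fibres, so the induced map $N\to Y/\ol\Lambda$ is proper.

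\begin{lemma}\label{lem:X=Y}
If $X$ is contractible and $R$ is trivial, then $X$ is isometric to $Y$, up to rescaling the de Rham factors.
\end{lemma}

\begin{proof}
Here $G_x=G_c$ and $\ker p$ is compact. So $\ker p$ is a normal subgroup of $G$ contained in $G_x$, and is therefore trivial. Hence $G$ is open in $\Isom(Y)$ and $G_x$ is its stabiliser of $y$. Thus $X$ is $Y$ with an $\Isom(Y)^\circ$-invariant metric.
\end{proof}

\subsection{The rational rank}

Write $Y=Y_1\times\dots\times Y_k$ so that the groups $\Lambda_j=\ol\Lambda\cap\Isom(Y_j)^\circ$ are irreducible lattices. Their product has finite index in $\ol\Lambda$, which permutes them. We define a complex $\calB_j$ as follows. If $\Lambda_j$ is uniform, $\calB_j$ is empty. If $\Lambda_j$ is non-uniform and $Y_j$ has rank one, $\calB_j$ is the discrete set of parabolic fixed points. Otherwise, $\Lambda_j$ is an arithmetic subgroup of a $\Q$-simple form of $\Isom(Y_j)^\circ$ \cite{M}, and $\calB_j$ is the rational Tits building.

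The group $\ol\Lambda$ acts on the join $\calB=\calB_1*\dots*\calB_k$, and $\Lambda_i$ acts trivially on $\calB_j$ for $i\neq j$. We call $q=\dim\calB+1$ the \emph{rational rank} of $N$. It is zero exactly when $N$ is closed. For $q\geq1$, reduction theory gives the following; see Borel and Serre \cite[Sections 7--9]{BS}, and Garland and Raghunathan \cite{GR} for the factors of rank one.
\begin{enumerate}
\item[(B1)] The complex $\calB$ is homotopy equivalent to an infinite wedge of $(q-1)$-spheres.
\item[(B2)] The space $Y$ is the interior of a manifold with corners $\ol Y=\prod_j\ol Y_j$, on which $\ol\Lambda$ acts properly and cocompactly. There is an equivariant map $\partial\ol Y\to\calB$ that is a homotopy equivalence. (Indeed $\calB$ is the nerve of the cover of $\partial\ol Y$ by its closed facets, whose non-empty intersections are contractible.)
\item[(B3)] Each simplex $\sigma$ of $\calB$ corresponds to a parabolic subgroup $P_\sigma<\Isom(Y)^\circ$. Its unipotent radical $U_\sigma$ has dimension greater than $\dim\sigma$, and meets $\ol\Lambda$ in a lattice. If $\sigma\subset\calB_j$, then $U_\sigma<\Isom(Y_j)^\circ$ and $P_\sigma$ contains no simple factor of $\Isom(Y_j)^\circ$.
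\item[(B4)] If $q=1$, the stabiliser in $\ol\Lambda$ of a point of $\calB$ is virtually a uniform lattice in a connected Lie group.
\end{enumerate}

\begin{prop}\label{prop:ends}
Let $\ol N$ be a compact manifold with interior $N=X/\Lambda$, and let $F$ be a component of $\partial\ol N$, with universal cover $\widetilde F$ and fundamental group $\Pi$.
\begin{enumerate}
\item If $q=1$, then $\Pi$ injects in $\Lambda$ as the stabiliser of a point of $\calB$, and the inclusion of $\widetilde F$ in the universal cover of $\ol N$ is a homotopy equivalence.
\item If $q=2$, then $F=\partial\ol N$ and $\widetilde F\simeq X$. The map $\Pi\to\Lambda$ is onto, and its kernel $K$ is free of infinite rank. The action of $\Lambda$ on the graph $\calB$ lifts to an action of $\Pi$ on the universal covering tree $\mathcal T$, with $K$ as deck group.
\item If $q\geq3$, then $F=\partial\ol N$, the map $\Pi\to\Lambda$ is an isomorphism, and $H_*(\widetilde F)$ is not finitely generated.
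\end{enumerate}
\end{prop}

\begin{proof}
Push $\partial\ol N$ slightly into $N$, and let $\widehat F\subset X$ be its preimage. By (B1) and covering space theory, it suffices to find a $\Lambda$-equivariant map $\beta\colon\widehat F\to\calB$ such that $(\beta,\mathrm{incl})\colon\widehat F\to\calB\times X$ is a homotopy equivalence.

Choose an invariant collar $\partial\ol Y\times[0,1)$ in $\ol Y$, after rounding the corners. Let $X_\infty$ and $X_\partial$ be the preimages in $X$ of $\partial\ol Y\times(0,1)$ and $\partial\ol Y\times\{1/2\}$. Parallel transport for an invariant connection identifies $X_\infty$ equivariantly with $X_\partial\times(0,1)$. As $N\to Y/\ol\Lambda$ is proper, $X_\infty/\Lambda$ is a product neighbourhood of infinity in $N$. The bundle $X\to Y$ is trivial since $Y$ is contractible, so the natural map $X_\infty\to\partial\ol Y\times X$ is a homotopy equivalence.

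A collar of $\partial\ol N$ is a second product neighbourhood of infinity, and each of the two contains a shrunken copy of the other. Hence $\widehat F\subset X_\infty$ is a homotopy equivalence if the push is small enough. We take as $\beta$ the composition $\widehat F\to\partial\ol Y\to\calB$ given by (B2).
\end{proof}

\section{Preliminaries on divisible domains}\label{sec:prel}

In this section $\Gamma$ is a torsion-free group dividing $\Omega\subset\R\PP^n$. We lift $\Aut(\Omega)$ to the group of matrices of determinant $\pm1$ that preserve a cone over $\Omega$. For $H<\Gamma$, let $\mathfrak l(H)$ be the Lie algebra of the real Zariski closure of $H$, and set
$$\h(H)=[\mathfrak l(H),\mathfrak l(H)].$$
This algebra does not change if $H$ is replaced by a subgroup of finite index. It is zero exactly when $H$ is virtually abelian.

Write $\Omega=\Omega_0*\dots*\Omega_d$, where $\R^{n+1}=V_0\oplus\dots\oplus V_d$ and each $\Omega_i\subset\PP(V_i)$ is indecomposable. Let $D\cong\R^d$ be the group of determinant-one maps that act on each $V_i$ by a positive scalar. For the next statement see also \cite[Theorems 3.4 and 3.5]{RSS}.

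\begin{thm}[Vey \cite{Vey}, Benoist \cite{B2}]\label{thm:VB}
After replacing $\Gamma$ with a subgroup of finite index, the following hold.
\begin{enumerate}
\item We have $\Gamma<\Aut(\Omega_0)\times\dots\times\Aut(\Omega_d)\times D$. The central subgroup $Z=\Gamma\cap D$ is a lattice in $D$. It has finite index in the centraliser in $\Gamma$ of any finite-index subgroup.
\item We have $\h(\Gamma)=\g_0\oplus\dots\oplus\g_d$, where $\g_i\subset\mathfrak{sl}(V_i)$ is zero if $\Omega_i$ is a point, and otherwise is simple and acts absolutely irreducibly on $V_i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:prime}
Let $\Omega$ be indecomposable and let $\Gamma'<\Gamma$ have finite index. Then no non-trivial normal subgroup of $\Gamma'$ is virtually solvable, and no two non-trivial normal subgroups commute.
\end{cor}

\begin{proof}
Here $\mathfrak l(\Gamma')=\g_0$ is simple. A non-trivial normal subgroup $H$ is infinite, so the ideal $\mathfrak l(H)$ is non-zero and equals $\g_0$.
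\end{proof}

\begin{thm}[Islam--Zimmer {\cite[Theorem 1.4]{IZ}}]\label{thm:IZ}
The centraliser $C_\Gamma(A)$ of an infinite abelian subgroup $A<\Gamma$ divides a non-empty slice $\Omega\cap\PP(W)$, where $W\subset\R^{n+1}$ is a linear subspace.
\end{thm}

We will combine this with an elementary remark. Suppose that $H<\Gamma$ divides a slice of dimension $k$, and that $E<H$ is the fundamental group of a closed aspherical $(n-1)$-manifold. Since $H_{n-1}(E;\Z/2)\neq0$,
\begin{equation}\label{eq:index}
\text{either}\quad k=n-1\text{ and }[H:E]<\infty,\qquad\text{or}\quad k=n\text{ and }[\Gamma:H]<\infty.
\end{equation}

The next lemma slightly sharpens the fact that virtually solvable subgroups of $\Gamma$ are virtually abelian \cite[Proposition 5.1]{IZ}.

\begin{lemma}\label{lem:central}
Let $S$ be a virtually solvable normal subgroup of $H<\Gamma$. Then some finite-index subgroup of $S$ is central in a finite-index subgroup of $H$.
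\end{lemma}

\begin{proof}
A unipotent automorphism has zero translation length for the Hilbert metric \cite[Proposition 2.1]{CLT}. As $\Omega/\Gamma$ is a closed manifold, the identity is the only unipotent element of $\Gamma$. Let $\mathbf S$ and $\mathbf H$ be the identity components of the Zariski closures of $S$ and $H$. Then $\mathbf S$ lies in the radical of $\mathbf H$, so $[\mathbf H,\mathbf S]$ lies in the unipotent radical. Therefore $H\cap\mathbf H$ commutes with $S\cap\mathbf S$.
\end{proof}

\section{Incompressibility}\label{sec:incomp}

In this section $M$ is a closed aspherical $n$-manifold with a non-trivial geometric decomposition, and $\Gamma=\pi_1(M)$. Cutting $M$ compactifies each piece, so Proposition \ref{prop:ends} applies. Our goal is the following.

\begin{prop}\label{prop:q=1}
If $\Gamma$ divides an indecomposable domain, every piece has rational rank one.
\end{prop}

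\subsection{Adjacent pieces}

The first two lemmas do not involve projective geometry.

\begin{lemma}\label{lem:q3}
No piece has rational rank at least three.
\end{lemma}

\begin{proof}
Let $F$ be the boundary of such a piece $N_1$. It is connected, and $H_*(\widetilde F)$ is not finitely generated. By Proposition \ref{prop:ends}, the piece $N_2\neq N_1$ on the other side also has rational rank at least three. So there are no other pieces, and $F$, $N_1$, $N_2$, $M$ have the same fundamental group. The universal cover of $M$ is contractible, so the Mayer--Vietoris sequence gives $H_j(\widetilde F)\cong H_j(\widetilde N_1)\oplus H_j(\widetilde N_2)$ for $j>0$. These groups are finitely generated, a contradiction.
\end{proof}

\begin{lemma}\label{lem:q2}
If some piece has rational rank two, there are exactly two pieces, and both have rational rank two.
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{prop:ends}--(2) for the given piece. Its boundary $F$ is connected, so a different piece lies on the other side. By Lemma \ref{lem:q3}, we only need to exclude that the latter has rational rank one.

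Suppose that it does. By Proposition \ref{prop:ends}--(1), (B4), Lemma \ref{lem:lattice} and Selberg's lemma, there are a finite-index subgroup $\Pi'<\Pi$ and a virtually solvable normal subgroup $S<\Pi'$ such that
$$\Pi'/S=\Theta_1\times\dots\times\Theta_l,$$
where each $\Theta_i$ is a torsion-free, irreducible, uniform lattice in a connected adjoint semisimple group without compact factors.

The group $K'=K\cap\Pi'$ is free of infinite rank and normal in $\Pi'$. It meets $S$ trivially, so it embeds in the product. If it projects non-trivially to $\Theta_i$, then it contains the non-trivial subgroup $[K',\Theta_i]$ of $\Theta_i$. Since $K'$ contains no $\Z^2$, this happens for exactly one index, say $i=1$. Then $K'$ is a normal subgroup of $\Theta_1$, of infinite index because it is not finitely generated. By the normal subgroup theorem $\Theta_1$ is a lattice of real rank one, hence a torsion-free hyperbolic group.

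Let $J$ be the kernel of $\Pi'\to\Theta_1$. The normal subgroups $J$ and $K'$ meet trivially, so they commute. Thus each $g\in J$ acts by translation on the axis in $\mathcal T$ of every non-trivial element of $K'$. If one of these translations were non-trivial, all those axes would coincide with the axis of $g$. This is impossible, because $K'$ acts freely and is not cyclic. Hence $J$ fixes an edge $e$ of $\mathcal T$.

Let $\sigma$ be the image of $e$ in $\calB$. The stabiliser of $e$ in $\Pi$ maps isomorphically onto that of $\sigma$ in $\Lambda$. Let $H$ consist of the elements of $\Pi'$ that stabilise $e$ and map into $\ol\Lambda\cap U_\sigma$. This group is virtually solvable and normalised by $J$. Borel density for $J/S=\Theta_2\times\dots\times\Theta_l$ gives $H\cap J\subset S$, and Borel density for $\ol\Lambda$ shows that $S$ has trivial image in $\ol\Lambda$. So the image of $H$ in $\ol\Lambda$ is a quotient of $H/(H\cap J)$. The latter is a virtually solvable subgroup of $\Theta_1$, hence cyclic. But by (B3) that image is a lattice in $U_\sigma$, and $\dim U_\sigma\geq2$. This is a contradiction.
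\end{proof}

\subsection{A vanishing criterion}

We write $\hd$ for the rational homological dimension of a group. It does not increase on passing to subgroups, and is unaffected by finite index and by finite kernels. For a finitely generated, virtually nilpotent group it equals the Hirsch length.

The following nerve argument is in the spirit of Gromov's vanishing theorem \cite{Gro}. Let $\mathcal U$ be a family of connected open sets covering $M$. For each $U\in\mathcal U$, fix a normal subgroup $K_U<\pi_1(U)$ with trivial image in $\Gamma$. Given a finite non-empty $\tau\subset\mathcal U$, set $U_\tau=\bigcap_{U\in\tau}U$. For a component $W$ of $U_\tau$, let $Q(\tau,W)$ be the quotient of $\pi_1(W)$ by the loops that belong to $K_U$ for every $U\in\tau$.

\begin{lemma}\label{lem:cover}
If $\mathcal U$ has multiplicity at most $r+1$ and $\hd Q(\tau,W)\leq s$ for all $\tau$ and $W$, then $H_j(M;\Q)=0$ for $j>r+s$.
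\end{lemma}

\begin{proof}
Let $\mathcal G_\tau$ be the quotient of the fundamental groupoid of $U_\tau$ by those loops, and let $\mathcal G$ be the fundamental groupoid of $M$. Taking rational chains of spaces and of nerves of groupoids, we have maps
$$C_*(U_\tau)\to C_*(\mathcal G_\tau)\to C_*(\mathcal G),$$
which commute with the maps induced by $U_\tau\subset U_{\tau'}$ for $\tau'\subset\tau$. Form the Mayer--Vietoris double complexes $\bigoplus_\tau C_*(U_\tau)$ and $\bigoplus_\tau C_*(\mathcal G_\tau)$. The first computes $H_*(M;\Q)$, so the natural map $H_*(M;\Q)\to H_*(\mathcal G;\Q)$ factors through the total homology of the second. This natural map is an isomorphism because $M$ is aspherical. The spectral sequence of the second complex has
$$E^1_{a,b}=\bigoplus_{|\tau|=a+1}\ \bigoplus_W H_b(Q(\tau,W);\Q),$$
which vanishes if $a>r$ or $b>s$.
\end{proof}

\subsection{Two pieces of rational rank two}

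\begin{proof}[Proof of Proposition \ref{prop:q=1}]
Finite covers preserve the rational rank, so we assume that $M$ is orientable. If the statement fails, Lemmas \ref{lem:q3} and \ref{lem:q2} show that $M$ consists of two pieces $N_1$ and $N_2$ of rational rank two, glued along a connected hypersurface $F$. The group $\Pi=\pi_1(F)$ surjects onto both $\pi_1(N_i)$. By van Kampen's theorem, each $\pi_1(N_i)$ surjects onto $\Gamma$.

\smallskip
\emph{Step 1. The map $\pi_1(N_i)\to\Gamma$ factors through an epimorphism $\theta_i\colon\pi_1(N_i)\to\Delta_i$, where $\Delta_i$ is a lattice of real rank one and $\hd\Delta_i\leq n-3$.}

Fix $i$, and use the notation of Section \ref{sec:geom} for $N_i$. By Corollary \ref{cor:prime} the image of $R$ in $\Gamma$ is trivial, so $\ol\Lambda$ surjects onto $\Gamma$. The images of $\Lambda_1,\dots,\Lambda_k$ commute with each other and generate a subgroup of finite index. By the same corollary, exactly one of them is non-trivial. Say that it is the image of $\Lambda_1$, which then has finite index in $\Gamma$.

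It follows that $\ol\Lambda$ normalises $\Lambda_1$ and acts on $Y_1$. Let $\Delta_i$ be its image in $\Isom(Y_1)$, which is a lattice. The kernel of $\ol\Lambda\to\Delta_i$ contains $\Lambda_2\times\dots\times\Lambda_k$ with finite index. Its image in $\Gamma$ is thus finite, hence trivial, and we have the factorisation.

If $Y_1$ had rank at least two, $\Lambda_1$ would embed in $\Gamma$ by the normal subgroup theorem. Then $Y_1/\Lambda_1$ would be a manifold of dimension at most $n$ with $H_n\neq0$, so $Y=Y_1$ and $q=0$. Hence $Y_1$ has rank one. If $\Lambda_1$ is uniform, the other factors contribute two to the rational rank, so their total dimension is at least four, and $\hd\Delta_i=\dim Y_1\leq n-4$. Otherwise they contribute one, and $\hd\Delta_i\leq\dim Y_1-1\leq n-3$.

\smallskip
We regard $\theta_1$ and $\theta_2$ also as homomorphisms on $\Pi$. The map $\Pi\to\Gamma$ factors through each of them. Call a subgroup $V<\Pi$ \emph{small} if $\theta_1(V)$ is virtually nilpotent, and \emph{tame} if $\theta_2(V\cap\ker\theta_1)$ is finite. Both properties pass to subgroups and to finite-index overgroups. From now on $R$, $\Lambda_j$, $\calB$ and $\mathcal T$ refer to $N_1$.

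\smallskip
\emph{Step 2. The stabiliser in $\Pi$ of a vertex or an edge of $\mathcal T$ is small or tame.}

It is enough to consider the stabiliser $V$ of a vertex. We identify it with its isomorphic image in $\pi_1(N_1)$, which is the stabiliser of a vertex of some $\calB_j$. If $j=1$, then $\theta_1(V)$ fixes a parabolic point, and $V$ is small.

If $j\neq1$, then $V$ contains the full preimage $V_1$ of $\Lambda_1$. Setting $V_0=V\cap\ker\theta_1$, we have $[V_0,V_1]\subset R$. The image of $V_1$ in $\Gamma$ has finite index, so $\theta_2(V_1)$ is a non-elementary subgroup of $\Delta_2$. It normalises the discrete, virtually solvable group $\theta_2(R)$, which is therefore finite. Hence every element of $\theta_2(V_1)$ has finitely many conjugates under $\theta_2(V_0)$. So a finite-index subgroup of $\theta_2(V_0)$ centralises two loxodromic elements with no common fixed point. Such a discrete group is finite, and $V$ is tame.

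\smallskip
\emph{Step 3. We have $H_n(M;\Q)=0$.}

The tree $\mathcal T$ is covered by two invariant open sets: the union of the open edges, and the union of the open balls of radius $1/3$ about the vertices. Pull them back by a $\Pi$-equivariant map $\widetilde F\to\mathcal T$, such as a lift of $\beta$. We get two open sets $F'$ and $F''$ covering $F$. By Step 2, the fundamental group of each of their components has small or tame image in $\Pi$.

Let $F\times(-1,1)$ be a tubular neighbourhood of $F$. Let $\mathcal U$ consist of $N_1$, $N_2$, and the components of $F'\times(-1,1)$ and of $F''\times(-1,1)$. Since $N_1\cap N_2=\emptyset$, the multiplicity is at most three. Set $K_{N_i}=\ker\theta_i$. For any other $U\in\mathcal U$, let $K_U$ be the kernel of $\pi_1(U)\to\Delta_1\times\Delta_2$ if the image of $\pi_1(U)$ in $\Pi$ is tame, and the kernel of $\pi_1(U)\to\Gamma$ otherwise. There are three cases for $Q=Q(\tau,W)$.
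\begin{itemize}
\item If $\tau$ contains a set with tame image, $Q$ is the image of $\pi_1(W)$ in $\Delta_1\times\Delta_2$. It maps to $\Delta_1$ with finite kernel.
\item If $\tau$ contains no such set but contains some $N_i$, then $Q$ is a subgroup of $\Delta_i$.
\item Otherwise, $Q$ is the image in $\Gamma$ of a small group. So it is a quotient of a virtually nilpotent subgroup of $\Delta_1$. This subgroup is discrete, hence finitely generated, and has Hirsch length at most $n-3$.
\end{itemize}
In all cases $\hd Q\leq n-3$. Lemma \ref{lem:cover} with $r=2$ gives $H_n(M;\Q)=0$, which is absurd because $M$ is closed and orientable.
\end{proof}

\section{The geometry of the pieces}\label{sec:pieces}

In this section we prove Theorem \ref{thm:main}. The first part also applies to decomposable domains, and will be used again in Section \ref{sec:dec}.

\subsection{Pieces of rational rank one}\label{sec:rank-one}

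Let $M=\Omega/\Gamma$ be a closed convex projective $n$-manifold with a non-trivial geometric decomposition whose pieces all have rational rank one. By Proposition \ref{prop:ends}--(1), the groups of the pieces inject in $\Gamma$, and the universal cover of $M$ is a tree of spaces in which every inclusion of an edge space in a vertex space is a homotopy equivalence. Hence all these spaces are contractible. In particular, every geometry is contractible and $F$ is aspherical.

Let $\Lambda<\Gamma$ be a vertex group of the Bass--Serre tree, with piece $X/\Lambda$. Write $Y=Y_1\times Y^\perp$, where $\Lambda_1$ is the only non-uniform factor. Let $\theta\colon\Lambda\to\Isom(Y_1)$ be the projection, and set $\Lambda^\perp=\ker\theta$. Then $\theta(\Lambda)$ is a non-uniform lattice, and $\Lambda^\perp/R$ is a uniform lattice in $\Isom(Y^\perp)$.

Let $E<\Lambda$ be the group of an adjacent edge. It is the fundamental group of a closed aspherical $(n-1)$-manifold. It is also the stabiliser of a point $\sigma\in\calB=\calB_1$, so it contains $\Lambda^\perp$.

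\begin{lemma}\label{lem:cusp}
The factor $Y_1$ is a real hyperbolic space $\HH^m$. Moreover, a finite-index subgroup $E'<E$ has a central subgroup $A_E$ such that $\theta(A_E)\cong\Z^{m-1}$ has finite index in $\theta(E)$.
\end{lemma}

\begin{proof}
The preimage of $\ol\Lambda\cap U_\sigma$ is a virtually solvable normal subgroup of $E$. By Lemma \ref{lem:central}, it has a finite-index subgroup $A_E$ that is central in a finite-index subgroup $E'<E$. The lattice $\theta(A_E)$ is Zariski dense in $U_\sigma$. So $U_\sigma$ is abelian, and $\theta(E')$ lies in its centraliser $C<\Isom(Y_1)$.

Decompose the Lie algebra of $\Isom(Y_1)$ as $\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak u$, where $\mathfrak p=\mathfrak m\oplus\mathfrak u$ is a Levi decomposition of the parabolic subalgebra of $\sigma$. The Lie algebra $\mathfrak c$ of $C$ is an ideal in the normaliser $\mathfrak p$ of $\mathfrak u$, so $\mathfrak c=(\mathfrak c\cap\mathfrak m)\oplus\mathfrak u$. Now $\mathfrak c\cap\mathfrak m$ is an ideal of $\mathfrak m$ that annihilates $\mathfrak u$, and hence also the dual module $\mathfrak u^-$. It is thus an ideal of the whole algebra contained in $\mathfrak p$, and vanishes by (B3). So $U_\sigma$ has finite index in the algebraic group $C$. As $\theta(E)$ is discrete, it contains $\theta(A_E)$ with finite index.

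By (B2), $\theta(E)$ acts properly and cocompactly on a component of $\partial\ol Y_1$, which is a contractible manifold. Therefore $\dim U_\sigma=\dim Y_1-1$. The Iwasawa decomposition gives $\dim U_\sigma\leq\dim Y_1-\operatorname{rank}Y_1$. So $Y_1$ has rank one and abelian horospherical subgroups, which means that it is real hyperbolic.
\end{proof}

\begin{lemma}\label{lem:radical}
A finite-index subgroup of $R$ is centralised by a finite-index subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $R$ is infinite. By Lemma \ref{lem:central}, a finite-index subgroup $A<R$ is central in a finite-index subgroup $\Lambda'<\Lambda$. The group $E\cap\Lambda'$ has infinite index in $\Lambda'$, because $\theta(\Lambda')$ is not virtually abelian. So it has infinite index in $C_\Gamma(A)$. By Theorem \ref{thm:IZ} and \eqref{eq:index}, $C_\Gamma(A)$ has finite index in $\Gamma$.
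\end{proof}

\begin{lemma}\label{lem:ideal}
There is an ideal $\h$ of $\h(\Gamma)$ such that $\h(\Lambda^\perp)=\h(E)=\h$ for all vertex groups $\Lambda$ and all edge groups $E$.
\end{lemma}

\begin{proof}
Let $E<\Lambda$ be as above. By Lemma \ref{lem:cusp}, the group $A_E\cdot(\Lambda^\perp\cap E')$ has finite index in $E$. So $\mathfrak l(E)=\mathfrak l(A_E)+\mathfrak l(\Lambda^\perp)$, and the first summand is central. Hence $\h(E)=\h(\Lambda^\perp)$. This holds for every edge and both of its endpoints. Since the tree is connected, all these algebras coincide. Conjugation by $\Gamma$ permutes them, so their common value is normalised by $\Gamma$, and hence by its Zariski closure.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the decomposition is non-trivial. By Proposition \ref{prop:q=1} we are in the setting of Section \ref{sec:rank-one}. Fix a piece $X/\Lambda$. The algebra $\h(\Gamma)=\mathfrak l(\Gamma)$ is simple, and its ideal $\h=\h(E)$ commutes with the non-zero subalgebra $\mathfrak l(A_E)$. So $\h=0$. Then $\Lambda^\perp$ is virtually abelian, and $Y^\perp$ is a point. By Lemma \ref{lem:radical} and Theorem \ref{thm:VB}--(1) with $d=0$, the group $R$ is finite, hence trivial. Lemmas \ref{lem:X=Y} and \ref{lem:cusp} now show that $X$ is $\HH^n$, up to scale.

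Suppose now that the decomposition is trivial. Then $X$ is contractible and $\Lambda\cong\Gamma$, so $R$ is trivial by Corollary \ref{cor:prime}. By Lemma \ref{lem:X=Y}, $X$ is a symmetric space of non-compact type. We can thus apply \cite[Proposition 4.1]{RSS}: if a uniform lattice in $\Isom(X)^\circ$ is isomorphic to a group dividing $\Omega$, then either $X$ is real hyperbolic, or $\Omega$ is an indecomposable symmetric domain with $\Aut(\Omega)^\circ\cong\Isom(X)^\circ$. By the Koecher--Vinberg classification \cite[Theorem 3.3]{RSS}, such a domain is an ellipsoid or one of those listed in (2).
\end{proof}

\section{Decomposable domains}\label{sec:dec}

In this section we prove Theorem \ref{thm:dec}. We may pass to finite covers, so we assume that $\Gamma$ is as in Theorem \ref{thm:VB}.

The projection of $\Gamma$ to $D$ is a finitely generated abelian group containing $Z$. So there is a homomorphism $\Gamma\to\Z^d$ that is injective on $Z$. If $\Gamma^\flat$ is its kernel, $\Gamma^\flat\times Z$ has finite index in $\Gamma$.

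\subsection{Geometric manifolds}

Let the decomposition be trivial, so that $\Lambda\cong\Gamma$. Borel density gives $Z\subset R$. The index is finite by Lemma \ref{lem:central} and Theorem \ref{thm:VB}--(1). Thus the torsion-free group $\Gamma^\flat$ meets $R$ trivially, and embeds in $\Isom(Y)$ as a uniform lattice. Item (1) follows with $L=Y/\Gamma^\flat$, since aspherical manifolds with isomorphic fundamental groups are homotopy equivalent.

\subsection{Non-trivial decompositions}

By incompressibility, Proposition \ref{prop:ends}--(2) and Lemma \ref{lem:q3}, all the pieces have rational rank one. We use the notation of Section \ref{sec:rank-one}.

\begin{lemma}\label{lem:hyperplane}
Up to reordering the factors of $\Omega$, we have $\dim\Omega_0\geq2$ and $\h=\g_1\oplus\dots\oplus\g_d$. Every edge group $E$ virtually divides a slice $\Omega\cap\PP(W_E)$, where $W_E$ is a hyperplane containing $V_1\oplus\dots\oplus V_d$.
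\end{lemma}

\begin{proof}
Since $\theta(A_E)$ is non-trivial, no finite-index subgroup of $\Lambda$ centralises $A_E$. By Theorem \ref{thm:IZ} and \eqref{eq:index}, $C_\Gamma(A_E)$ divides the slice cut by a hyperplane $W_E$, and contains $E'$ with finite index. The hyperplane is invariant under $Z$, which acts on the $V_i$ by distinct characters. So $W_E$ contains all the $V_i$ except one, say $V_j$. As the slice is non-empty, $\Omega_j$ is not a point, and so has dimension at least two.

The slice is the join of $\Omega_j\cap\PP(W_E)$ with the other $\Omega_i$. By Theorem \ref{thm:VB}--(2) for the action of $E'$ on it, $\h=\h(E)$ acts non-trivially on $V_i$ whenever $i\neq j$ and $\g_i\neq0$. Being an ideal of $\h(\Gamma)$, it contains all these $\g_i$. It does not contain $\g_j$, because it preserves $W_E$. Hence $\h$ determines $j$, which is therefore independent of $E$.
\end{proof}

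\begin{lemma}\label{lem:split}
The group $\Gamma$ has a finite-index subgroup $\Gamma_0\times\Theta\times Z$, where $\Gamma_0$ acts freely, properly and cocompactly on $\Omega_0$ and trivially on the other $\Omega_i$, while $\Theta$ acts trivially on $\Omega_0$.
\end{lemma}

\begin{proof}
Set $G_0=\Aut(\Omega_0)$ and $G_1=\prod_{i\geq1}\Aut(\Omega_i)$. Then $\Gamma/Z$ is a uniform lattice in $G_0\times G_1$. Let $H_0$ and $H_1$ be its intersections with the two factors.

Take a finite-index subgroup of $E$ with connected Zariski closure. Its commutator subgroup is Zariski dense in the connected group with Lie algebra $\h$. By Lemma \ref{lem:hyperplane} it acts trivially on $V_0$, so it maps into $H_1$. By absolute irreducibility, $H_1$ then has trivial centraliser in $G_1$. The identity component of the normaliser of a discrete group centralises it, so the normaliser of $H_1$ in $G_1$ is discrete.

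Thus $\Gamma/Z$ has discrete projection to $G_1$, and consequently $H_0$ is cocompact in $G_0$. So $H_0$ acts properly and cocompactly on $\Omega_0$, and has trivial centraliser in $G_0$ by Theorem \ref{thm:VB}--(2). The same argument now shows that $H_1$ is cocompact in $G_1$. Hence $H_0\times H_1$ has finite index in $\Gamma/Z$. We take as $\Gamma_0$ and $\Theta$ the preimages of $H_0$ and $H_1$ under the embedding $\Gamma^\flat\to\Gamma/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}--(2)]
Choose a vertex group $\Lambda$ and an adjacent edge group $E$ for each of the finitely many pieces. The stabiliser of $W_E$ in $\Gamma$ acts properly on the slice, so it contains $E'$ with finite index. It also contains $\Theta\times Z$, which acts on $V_0$ by scalars. After replacing $\Theta$ and $Z$ with finite-index subgroups, we thus have $\Theta\times Z\subset E$ for all the chosen $E$. Setting $\Lambda_0=\Lambda\cap\Gamma_0$, the group
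$$\Lambda'=\Lambda_0\times\Theta\times Z$$
has finite index in $\Lambda$. By Borel density $Z\subset R$, and the index is finite by Lemma \ref{lem:radical} and Theorem \ref{thm:VB}--(1). So $R\cap\Lambda'=Z$.

The group $\theta(\Theta\times Z)$ lies in the virtually abelian group $\theta(E)$ and is normal in the lattice $\theta(\Lambda')$, so it is trivial. On the other hand $\h(\Lambda_0\cap\Lambda^\perp)\subset\g_0\cap\h=0$. So $\Lambda_0\cap\Lambda^\perp$ is a virtually abelian normal subgroup of $\Lambda'$. It lies in $R\cap\Lambda'=Z$, and is therefore trivial. We have shown that $\Lambda^\perp\cap\Lambda'=\Theta\times Z$.

It follows that $\Lambda_0$ embeds as a non-uniform lattice in $\Isom(\HH^m)$, and $\Theta$ as a uniform lattice in $\Isom(Y^\perp)$. Set
$$M_0=\Omega_0/\Gamma_0,\qquad N_0=\HH^m/\Lambda_0,\qquad L=Y^\perp/\Theta.$$
The homotopy type of $L$ depends only on $\Theta$, and not on the piece. The required homotopy equivalences follow from asphericity. Finally, $n=\dim M_0+\dim L+d$, while $n-1=(m-1)+\dim L+d$ because $E$ is virtually $\Z^{m-1}\times\Theta\times Z$. Hence $m=\dim M_0$.
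\end{proof}

\section{The construction}\label{sec:torus}

In this section we prove Theorem \ref{thm:torus}. Taking products with circles, it suffices to treat $n=5$. We set $I=[0,1]$ and $T^2=\R^2/\Z^2$. A map is a \emph{homology equivalence} if it induces isomorphisms in homology for all local coefficient systems on the target.

\subsection{A hyperbolic imitation of $T^2\times I$}

Kawauchi proved that every link in $S^3$ has an almost identical imitation with hyperbolic exterior \cite{Ka2}, and that imitation maps induce homology isomorphisms on all covers \cite{Ka1}. For the Hopf link this gives:

\begin{thm}[Kawauchi]
There is a link in $S^3$ with two unknotted components, whose exterior $B$ has a hyperbolic interior of finite volume and admits a homology equivalence $f\colon B\to T^2\times I$ that restricts to a diffeomorphism between the boundaries.
\end{thm}

We use $f$ to identify the boundary components $\partial_0B$ and $\partial_1B$ with $T^2$. Fix $b\in\partial_0B$. The kernel $H$ of $f_*\colon\pi_1(B,b)\to\Z^2$ is the commutator subgroup. Let $\ell\in\Z^2=\pi_1(\partial_0B)$ be the meridian.

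Choose collars $T^2\times[0,1)$ of both boundary tori, and a smooth function $\chi$ equal to $1$ near $0$ and to $0$ near $1$. Define a diffeomorphism $\psi$ of $B$ by $\psi(x,t)=(x+\chi(t)\ell,t)$ on both collars, and as the identity elsewhere. It is the identity near $\partial B$.

\begin{lemma}\label{lem:psi}
The maps $f\circ\psi$ and $f$ are homotopic relative to $\partial B$. The elements $y^{-1}\psi_*(y)$, for $y\in\pi_1(B,b)$, normally generate $H$.
\end{lemma}

\begin{proof}
Let $\widehat B$ be the $\Z^2$-cover of $B$, and $\widehat f\colon\widehat B\to\R^2\times I$ a lift of $f$. The lift of $\psi$ supported in the collars translates both boundary planes by $\ell$. Composing it with the deck transformation $-\ell$, we get a lift $\widehat\psi$ that fixes $\partial\widehat B$ pointwise. The straight-line homotopy from $\widehat f\circ\widehat\psi$ to $\widehat f$ is equivariant and constant on the boundary, which proves the first claim.

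The automorphism $\psi_*$ is conjugation by $\ell^{\pm1}$. So the quotient $Q$ of $\pi_1(B,b)$ by the given elements is obtained by making $\ell$ central. Killing $\ell$ in $\pi_1(B,b)$ gives the group of the other component of the link, which is $\Z$. So $Q/\langle\ell\rangle$ is cyclic and $Q$ is abelian. Hence $Q$ is the abelianisation.
\end{proof}

\subsection{The gluing}

By Alexander's theorem, $T^3$ has an open book decomposition. Call $\Sigma$ the page and $\varphi$ the monodromy, which is the identity near $\partial\Sigma$. After stabilising, $\Sigma$ has negative Euler characteristic and at least two boundary components $\partial_0\Sigma$ and $\partial_1\Sigma$. The torus $T^3$ is obtained by gluing two copies of $\Sigma\times I$, by $\varphi$ on $\Sigma\times\{1\}$ and by the identity on the rest of the boundary. Multiplying by $T^2$, we get
$$T^5=W'\cup_{\Phi'}W',\qquad W'=\Sigma\times T^2\times I,$$
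where $\Phi'$ is $\varphi\times\id$ on $\Sigma\times T^2\times\{1\}$ and the identity on the rest of $\partial W'$.

Now set $W=\Sigma\times B$, with rounded corners. Its interior has geometry $\HH^2\times\HH^3$. Define a diffeomorphism of $\partial W$ by
$$\Phi=\begin{cases}\varphi\times\id&\text{on }\Sigma\times\partial_1B,\\ \id\times\psi&\text{on }\partial_1\Sigma\times B,\\ \id&\text{elsewhere.}\end{cases}$$
It is well defined because all these maps are the identity near the corners. The closed manifold $M=W\cup_\Phi W$ has a geometric decomposition with two pieces.

\begin{prop}
The manifold $M$ is homotopy equivalent to $T^5$.
\end{prop}

\begin{proof}
Let $g=\id\times f\colon W\to W'$. By Lemma \ref{lem:psi}, $g\circ\Phi$ and $\Phi'\circ g$ are homotopic as maps $\partial W\to\partial W'$. Inserting the homotopy in a collar, the two copies of $g$ give a map $G\colon M\to T^5$. The map $g$ is a homology equivalence on each of $W$, $\partial\Sigma\times B$, $\Sigma\times\partial B$ and $\partial\Sigma\times\partial B$. By the Mayer--Vietoris sequence, so is $g\colon\partial W\to\partial W'$, and then so is $G$. By Whitehead's theorem, it remains to show that $G$ induces an isomorphism of fundamental groups.

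Choose $a_i\in\partial_i\Sigma$, and take $(a_0,b)$ as base point. For $y\in\pi_1(B,b)$, let $y_1$ and $y_2$ be the elements of $\pi_1(M)$ defined by $y$ in the two copies of $W$. The loop $\{a_0\}\times y$ in $\partial W$ gives the relation $y_1=y_2$. Join the loop $\{a_1\}\times y$ to the base point by an arc in $\Sigma\times\{b\}$, where $\Phi$ is the identity. This gives $y_1=(\psi_*y)_2$. By Lemma \ref{lem:psi}, both copies of $H$ are therefore trivial in $\pi_1(M)$.

Since $\pi_1(W)/H=\pi_1(W')$, the group $\pi_1(M)$ is the pushout of two copies of $\pi_1(W')$ over $\pi_1(\partial W)$. Both maps of this diagram factor through $g_*\colon\pi_1(\partial W)\to\pi_1(\partial W')$, which is onto because $g$ is a homology equivalence. So $G_*$ identifies this pushout with $\pi_1(T^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By results of Hsiang--Shaneson and Wall, a closed PL manifold homotopy equivalent to $T^5$ has a finite cover that is PL homeomorphic to $T^5$ \cite[Chapter 15A]{Wall}. A PL $5$-manifold has a unique smoothing, so a finite cover of $M$ is diffeomorphic to $T^5$. The decomposition of $M$ lifts to it. There are still two pieces, because $\pi_1(\partial W)$ surjects onto $\pi_1(M)$.
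\end{proof}

\begin{thebibliography}{99}

\bibitem{B2} \textsc{Y.~Benoist}, Convexes divisibles II. \emph{Duke Math. J.} \textbf{120} (2003), 97--120.

\bibitem{B4} \bysame, Convexes divisibles IV. \emph{Invent. Math.} \textbf{164} (2006), 249--278.

\bibitem{BV} \textsc{P.-L.~Blayac, G.~Viaggi}, Divisible convex sets with properly embedded cones. \emph{Publ. Math. IH\'ES} (2024), \texttt{arXiv:2302.07177}.

\bibitem{Bor} \textsc{A.~Borel}, Compact Clifford--Klein forms of symmetric spaces. \emph{Topology} \textbf{2} (1963), 111--122.

\bibitem{BS} \textsc{A.~Borel, J.-P.~Serre}, Corners and arithmetic groups. \emph{Comment. Math. Helv.} \textbf{48} (1973), 436--491.

\bibitem{CLM} \textsc{S.~Choi, G.-S.~Lee, L.~Marquis}, Deformation spaces of Coxeter truncation polytopes. \emph{J. London Math. Soc.} \textbf{106} (2022), 3822--3864.

\bibitem{CLT} \textsc{D.~Cooper, D.~D.~Long, S.~Tillmann}, On convex projective manifolds and cusps. \emph{Adv. Math.} \textbf{277} (2015), 181--251.

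\bibitem{GR} \textsc{H.~Garland, M.~S.~Raghunathan}, Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups. \emph{Ann. Math.} \textbf{92} (1970), 279--326.

\bibitem{Gro} \textsc{M.~Gromov}, Volume and bounded cohomology. \emph{Publ. Math. IH\'ES} \textbf{56} (1982), 5--99.

\bibitem{H} \textsc{J.~A.~Hillman}, Four-manifolds, geometries and knots. \emph{Geom. Topol. Monogr.} \textbf{5} (2002), revised version at \texttt{arXiv:math/0212142}.

\bibitem{How} \textsc{P.~H.~How}, Simplicial volume of closed locally homogeneous Riemannian manifolds. \texttt{arXiv:2211.09177}.

\bibitem{IZ} \textsc{M.~Islam, A.~Zimmer}, Convex co-compact representations of 3-manifold groups. \emph{J. Topol.} \textbf{17} (2024), \texttt{arXiv:2009.05191}.

\bibitem{Ka1} \textsc{A.~Kawauchi}, An imitation theory of manifolds. \emph{Osaka J. Math.} \textbf{26} (1989), 447--464.

\bibitem{Ka2} \bysame, Almost identical imitations of $(3,1)$-dimensional manifold pairs. \emph{Osaka J. Math.} \textbf{26} (1989), 743--758.

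\bibitem{M} \textsc{G.~A.~Margulis}, Discrete subgroups of semisimple Lie groups. Springer-Verlag (1991).

\bibitem{Rag} \textsc{M.~S.~Raghunathan}, Discrete subgroups of Lie groups. Springer-Verlag (1972).

\bibitem{RSS} \textsc{S.~Riolo, A.~Seppi, L.~Slavich}, Convex projective manifolds, symmetric spaces and geometric decompositions. \texttt{arXiv:2607.05662}.

\bibitem{Tam} \textsc{A.~Tamburelli}, Positivity of simplicial volume of convex projective manifolds. \texttt{arXiv:2611.20237}.

\bibitem{Vey} \textsc{J.~Vey}, Sur les automorphismes affines des ouverts convexes saillants. \emph{Ann. Sc. Norm. Sup. Pisa} \textbf{24} (1970), 641--665.

\bibitem{Wall} \textsc{C.~T.~C.~Wall}, Surgery on compact manifolds, second edition. American Mathematical Society (1999).

\end{thebibliography}
\end{document}
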